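# Divisors on elliptic Calabi–Yau 4-folds over Fano 3-folds: a proof by adjunction

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $X\to B$ be an elliptic Calabi–Yau 4-fold with a section, over a Fano 3-fold. Grassi proved that the pullback $D$ of a smooth surface $C\subset B$ contributes to the F-theory superpotential exactly when $C$ is rational and is the exceptional divisor of an extremal contraction. She also proved that a birational map then contracts $D$, giving an elliptic Calabi–Yau 4-fold with canonical singularities.

We prove these results without the cone theorem, the contraction theorem, the classification of extremal contractions, or flops. The equation $\chi(\mathcal O_D)=1$ says that $(C,-K_B|_C)$ has sectional genus zero. Classical surface theory then identifies $C$, an explicit linear system contracts it, and one normalization produces the new 4-fold.

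## §0. Outline of the paper

In F-theory on a smooth elliptic Calabi–Yau 4-fold $\pi:X\to B$, the non-perturbative superpotential is a sum over certain smooth irreducible divisors $D$. These are *vertical*, meaning that $\pi(D)\ne B$. By Witten [W], such a divisor can contribute only if $\chi(\mathcal O_D)=1$, and it does contribute if $h^i(\mathcal O_D)=0$ for all $i>0$.

For a Fano base, Grassi [G, 4.5.1–4.5.3 and 5.2] showed the following.

- For $D=\pi^*C$ the two conditions agree. They hold exactly when $C$ is the exceptional divisor of an extremal contraction $B\to B_R$ and is $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, or a $\mathbb P^1$-bundle over a smooth rational curve.
- If $\pi$ is equidimensional, only finitely many divisors contribute.
- Each contributing pullback is contracted by a birational map to an elliptic Calabi–Yau 4-fold over $B_R$ with canonical singularities.

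These are Theorem 4.1, Corollary 4.2 and Theorem 5.1 below. In [G] the last statement assumes that $X$ is a smooth Weierstrass model with only one section. We need neither assumption.

The proof in [G] finds an extremal ray by the cone theorem and goes through Mori's classification of threefold contractions [Mo]. It then applies Matsuki's flops [Mt], one for each type, and contracts the image of $D$, following the threefold construction of [MV]. The later account in [DDF, §3.5] quotes these results, and I know of no other published proof. The flops can now be replaced by general minimal model theory (see [K, §1] and [GW]), but that uses deeper theorems.

We argue in the opposite order: we identify the surface first and construct the ray from it.

In §1 we compute $h^i(\mathcal O_D)$. The formulas are those of [G, 1.4–1.5], and the Leray argument is standard (see [CDHM, §3.2.1]). We read them as $\chi(\mathcal O_D)=1-g$, where $g$ is the sectional genus of $(C,-K_B|_C)$.

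In §2 we find the surfaces with $g=0$. The list goes back to del Pezzo; for ample polarizations see [LP] and [F]. We include a short proof, using the usual adjoint divisors.

In §3 we contract $C$. The method of lifting sections is that of Castelnuovo's contraction theorem [H, V.5.7], with Kodaira vanishing, as in [Mo].

In §4 we deduce the classification and the finiteness statement.

In §5 we contract $D$, by normalizing a $\mathbb P^1$-bundle over $B_R$ in the function field of $X$. This construction is the same for every type of $C$.

We do not revisit the smoothings and tables of [G], or its description of the singular points of the intermediate flops.

## §1. Technicalities

We work over $\mathbb C$. Throughout, $X$ is a smooth projective 4-fold with $K_X\sim0$, the base $B$ is a smooth projective 3-fold with $-K_B$ ample, and $\pi:X\to B$ is an elliptic fibration with a section. We write $\overline{NE}(B)$ for the closed cone of curves.

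Besides basic material from [H], we use the following standard theorems.

- **Kodaira vanishing** [L, 4.2.1]. If $A$ is ample on a smooth projective variety $V$, then $H^i(V,K_V+A)=0$ for $i>0$. Dually, $H^i(V,-A)=0$ for $i<\dim V$.
- **Grauert–Riemenschneider vanishing** [L, 4.3.9]. If $\mu:V\to V'$ is a birational morphism of projective varieties with $V$ smooth, then $R^i\mu_*\omega_V=0$ for $i>0$.
- **Kleiman's criterion** [L, 1.4.29]. An ample divisor $A$ is positive on $\overline{NE}(B)\setminus\{0\}$. Hence the sets $\{z\in\overline{NE}(B):A\cdot z\le c\}$ are compact.
- **Rational surfaces** [B, V.1 and V.10]. A smooth projective surface with $q=h^0(2K)=0$ is rational. Every smooth projective rational surface is an iterated blow-up of $\mathbb P^2$ or of a Hirzebruch surface $\mathbb F_n$.

**1.0. The Weierstrass model.** By [N, Theorem 2.1], there is a birational morphism $\mu:X\to W$ over $B$ to a family of plane cubics $\pi_0:W\to B$ with affine equation
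$$y^2=x^3+a_4x+a_6,\qquad a_j\in H^0(B,jF),$$
for some divisor $F$ on $B$. The coordinates $x,y$ take values in $\mathcal O(2F),\mathcal O(3F)$.

The hypersurface $W$ can be singular only at singular points of fibers. These form a set of codimension at least two, so $W$ is normal. Now $\pi_0^*(K_B+F)\sim K_W=\mu_*K_X\sim0$, and restriction to the section gives $F\sim-K_B$.

For a smooth irreducible surface $C\subset B$ we put
$$D=\pi^*C,\qquad H=-K_B|_C,\qquad N=C|_C.$$
Then $H$ is ample, and adjunction gives $N\sim K_C+H$.

**Lemma 1.1.** *We have*
$$\big(h^0,h^1,h^2,h^3\big)(\mathcal O_D)=\big(1,\ q(C),\ p_g(C),\ h^0(N)\big),\tag{1.1.1}$$
$$\chi(\mathcal O_D)=-\tfrac12(K_C+H)\cdot H.\tag{1.1.2}$$

*Proof.* Since $W$ is normal and $\mathcal O_X\cong\omega_X$, we have $R\mu_*\mathcal O_X=\mathcal O_W$. Duality for the family of cubics then gives
$$\pi_*\mathcal O_X=\mathcal O_B,\qquad R^1\pi_*\mathcal O_X=\mathcal O_B(K_B),$$
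and there are no further direct images.

Push forward $0\to\pi^*\mathcal O_B(-C)\to\mathcal O_X\to\mathcal O_D\to0$. Multiplication by the equation of $C$ is injective on line bundles, so the only nonzero direct images of $\mathcal O_D$ are
$$\pi_*\mathcal O_D=\mathcal O_C,\qquad R^1\pi_*\mathcal O_D=\mathcal O_C(-H).$$
The second has cohomology only in degree two, of dimension $h^0(K_C+H)=h^0(N)$. The Leray spectral sequence therefore gives (1.1.1). It also gives $\chi(\mathcal O_D)=\chi(\mathcal O_C)-\chi(\mathcal O_C(-H))$, which is (1.1.2) by Riemann–Roch. ∎

## §2. Surfaces of sectional genus zero

**Lemma 2.1.** *Let $C$ be a smooth projective surface with $q(C)=0$, and let $H$ be an ample divisor with $(K_C+H)\cdot H=-2$. Then one of the following holds:*

(2.1.1) *$C=\mathbb P^2$ and $H=\mathcal O(a)$, with $a\in\{1,2\}$;*

(2.1.2) *$C=\mathbb F_n$ has a ruling whose fiber $\ell$ satisfies $H\cdot\ell=1$ and $K_C+2H\sim k\ell$, with $k>0$;*

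(2.1.3) *$C=\mathbb P^1\times\mathbb P^1$ and $H=\mathcal O(1,1)$.*

*Proof.* Write $K=K_C$ and $d=H^2$. Since $K\cdot H=-d-2<0$, all plurigenera vanish, so $C$ is rational. For $j>0$ we have $h^2(K+jH)=h^0(-jH)=0$, and Riemann–Roch gives
$$h^0(K+2H)\ge d-1,\qquad h^0(K+3H)\ge3d-2.$$

If $d=1$, then $K+3H$ is effective of $H$-degree zero. Hence $K\sim-3H$ and $K^2=9$.

If $d\ge2$, then $M=K+2H$ is effective. An irreducible curve $\Gamma$ with $M\cdot\Gamma<0$ would have $\Gamma^2<0$ and $K\cdot\Gamma<-2$, contradicting $\Gamma^2+K\cdot\Gamma\ge-2$. So $M$ is nef, and
$$0\le M^2=K^2+4(K+H)\cdot H=K^2-8.$$

In either case $K^2\ge8$. A blow-up lowers $K^2$ by one, so $C$ is $\mathbb P^2$ or $\mathbb F_n$. On $\mathbb P^2$ the hypothesis reads $a(a-3)=-2$, which gives (2.1.1).

On $\mathbb F_n$ we have $K^2=8$, so $d\ge2$ and $M$ is nef of square zero. Thus $M\sim k\ell$ for the fiber $\ell$ of a ruling and some $k\ge0$. From $M\cdot\ell=0$ we get $H\cdot\ell=1$. If $k>0$, this is (2.1.2). If $k=0$, then $K\sim-2H$. A section of square $-n$ then has $K$-degree $n-2\le-2$, so $n=0$ and we have (2.1.3). ∎

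## §3. The extremal ray

The *contraction* of an extremal ray $R\subset\overline{NE}(B)$ is a morphism $\phi_R:B\to B_R$ onto a normal projective variety, with connected fibers, which contracts exactly the curves with class in $R$. We construct the contractions we need directly.

**Lemma 3.1.** *Let $C\subset B$ be a smooth irreducible surface, and let $L=A+tC$, with $A$ ample and $t>0$ rational. Suppose that a positive multiple of $L|_C$ is base point free. Then:*

(3.1.1) *for large and divisible $m$, the system $|mL|$ is base point free and restricts to the complete system on $C$;*

(3.1.2) *every $z\in\overline{NE}(B)$ with $L\cdot z=0$ is a limit of effective 1-cycles supported on $C$.*

*Proof.* An irreducible curve $\Gamma\not\subset C$ has $L\cdot\Gamma\ge A\cdot\Gamma>0$, so $L$ is nef. For $m>1/t$ it follows that
$$mL-C-K_B=\left(m-\tfrac1t\right)L+\tfrac1tA-K_B$$
is ample. Hence $H^1(B,mL-C)=0$, and all sections of $mL|_C$ lift to $B$. So $|mL|$ has no base points on $C$. It has none elsewhere, because it contains $|mA|+mtC$.

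Write $z=\lim(z_i'+z_i'')$, where both cycles are effective, $z_i'$ is supported on $C$, and $z_i''$ has no component in $C$. Then
$$0\le A\cdot z_i''\le L\cdot(z_i'+z_i'')\longrightarrow0,$$
so $z_i''\to0$ by Kleiman's criterion. ∎

Suppose now that $(C,-K_B|_C)$ is one of the pairs in Lemma 2.1. Let $\ell$ be a line in case (2.1.1), the given fiber in case (2.1.2), and a fiber of either ruling in case (2.1.3). Since $N\sim K_C+H$,
$$1\le-K_B\cdot\ell\le2,\qquad C\cdot\ell<0.\tag{$*$}$$
Define
$$L_0=-K_B+t_0C,\qquad t_0=\frac{K_B\cdot\ell}{C\cdot\ell}>0,$$
so that $L_0\cdot\ell=0$. On $\mathbb P^2$ this makes $L_0|_C$ trivial. In the other two cases $t_0=1$, and $L_0|_C\sim K_C+2H$ is $k\ell$ or $0$. So Lemma 3.1 always applies to $L_0$.

**Proposition 3.2.** *The ray $R=\mathbb R_{\ge0}[\ell]$ is extremal. It has a birational contraction $\phi_R$ with exceptional locus $C$. Either $\phi_R(C)$ is a point and $C$ is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, or $C\to\phi_R(C)$ is a $\mathbb P^1$-bundle over a smooth rational curve.*

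*Proof.* Take $L=L_0$, unless we are in case (2.1.3) and the fibers $\ell,\ell'$ of the two rulings are not numerically equivalent in $B$. In that case choose a divisor $A$ with $A\cdot\ell<A\cdot\ell'$. Adding a multiple of $-K_B$, which has degree one on both curves, we may take $A$ ample. Then put $L=A+(A\cdot\ell)C$, so that $L|_C\sim(A\cdot\ell'-A\cdot\ell)\,\ell$.

There are now two possibilities:

- $L|_C$ is trivial, and all curves of $C$ have class in $R$;
- $L|_C$ is a positive multiple of the fiber $\ell$.

Lemma 3.1 applies in both. The cone of curves of $C$ has at most two generators, so its image in $\overline{NE}(B)$ is closed. By (3.1.2), the nef divisor $L$ vanishes on $\overline{NE}(B)$ exactly along $R$. Hence $R$ is extremal, and the Stein factorization of the morphism given by $|mL|$ is its contraction.

All contracted curves lie in $C$, and the members of $|\ell|$ cover $C$. So $\phi_R$ is birational with exceptional locus $C$. In the first case $\phi_R(C)$ is a point. In the second, $\phi_R|_C$ factors through the ruling as $C\to\mathbb P^1\to B_R$. By (3.1.1), the further map to projective space embeds this $\mathbb P^1$ as a rational normal curve. Therefore $\mathbb P^1\to B_R$ is an embedding. ∎

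**Remark 3.3.** These are all the extremal contractions with exceptional divisor $C$. The ray of such a contraction is negative on $C$ and, being extremal, contains a generator of the cone of curves of $C$. The only generator other than $\ell$ is the section $e\subset\mathbb F_n$ with $e^2=-n$. Its degree $C\cdot e=n-2+H\cdot e$ is negative only in case (2.1.3), where either ruling was allowed.

## §4. The contributing divisors

**Theorem 4.1** (Grassi). *Let $C$ be a smooth irreducible surface in the Fano 3-fold $B$, and let $D=\pi^*C$. The following are equivalent:*

(4.1.1) *$\chi(\mathcal O_D)=1$;*

(4.1.2) *$h^0(\mathcal O_D)=1$ and $h^i(\mathcal O_D)=0$ for $i>0$;*

(4.1.3) *$C$ is the exceptional divisor of the contraction $\phi_R$ of an extremal ray, and $C$ is $\mathbb P^2$, or $\mathbb P^1\times\mathbb P^1$, or a $\mathbb P^1$-bundle over the smooth rational curve $\phi_R(C)$.*

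*In particular, a smooth divisor $\pi^*C$ contributes to the superpotential exactly when (4.1.3) holds.*

*Proof.* Assume (4.1.1). By (1.1.2), $(K_C+H)\cdot H=-2$. Thus $K_C\cdot H<0$ and $p_g(C)=0$. Now (1.1.1) gives $1=1-q(C)-h^0(N)$, so $q(C)=0$. Lemma 2.1 and Proposition 3.2 give (4.1.3).

Assume (4.1.3). Then $C$ is rational, so $q(C)=p_g(C)=0$. A rational function with poles only along $C$ has no polar divisor on the normal projective variety $B_R$, so it is constant. Thus $h^0(B,C)=1$. Kodaira vanishing gives $H^1(\mathcal O_B)=0$, and the sequence
$$0\to\mathcal O_B\to\mathcal O_B(C)\to\mathcal O_C(N)\to0$$
shows that $h^0(N)=0$. So (4.1.2) follows from (1.1.1).

Finally, (4.1.2) implies (4.1.1). ∎

**Corollary 4.2.**

(4.2.1) *Only finitely many surfaces $C$ satisfy the conditions of Theorem 4.1.*

(4.2.2) *If $\pi$ is equidimensional, only finitely many divisors of $X$ contribute.*

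(4.2.3) *If $X=W$, the contributing divisors are exactly the smooth divisors $\pi^*C$ with $C$ as in (4.1.3).*

*Proof.* By $(*)$, the classes $[\ell]$ are lattice points in a compact part of $\overline{NE}(B)$, so they are finite in number. The class determines the surface. Indeed, suppose that $C'$ gives the same class as $C$. Then $C'$ is covered by irreducible curves on which $C$ is negative, so $C'=C$. This proves (4.2.1).

Let $\pi$ be equidimensional, and let $B^\circ$ be a dense open set over which it is smooth. Only finitely many prime divisors lie over $B\setminus B^\circ$. Any other vertical prime divisor $D$ maps onto a surface $C$ that meets $B^\circ$. Every component of $\pi^*C$ dominates $C$, and the general fiber over $C$ is smooth and connected. Hence $D=\pi^*C$. When $X=W$, all fibers are integral, so this holds for every vertical prime divisor.

If $\pi^*C$ is smooth, then so is $C$: where a local equation of $C$ has zero differential, its pullback does too. Thus (4.2.2) and (4.2.3) follow from (4.2.1) and the theorem. ∎

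## §5. Transitions of Calabi–Yau 4-folds

To contract $D$, we keep the Weierstrass fibration over $B\setminus C$ and complete it over $B_R$ without adding a divisor.

**Theorem 5.1.** *Let $C$, $D$ and $\phi_R$ be as in Theorem 4.1. There are a normal projective 4-fold $\bar X$, an equidimensional elliptic fibration $\bar\pi:\bar X\to B_R$ with a section, and a birational map $\rho:X\dashrightarrow\bar X$ with $\bar\pi\rho=\phi_R\pi$, such that:*

(5.1.1) *$\rho$ contracts $D$ and coincides with $\mu$ on $X\setminus D$, so it is an open immersion there when $X=W$;*

(5.1.2) *$K_{\bar X}\sim0$, the map $\rho$ is crepant, and $\bar X$ has canonical singularities;*

(5.1.3) *$\bar X$ is singular along $\rho(D)$.*

*Proof.* Put $Z=\phi_R(C)$ and $U=B\setminus C=B_R\setminus Z$. A subscript $U$ denotes the part of a variety lying over $U$.

*The construction.* Choose $m>0$ such that $|2mL_0|$ is base point free. Since $L_0\cdot R=0$, the corresponding morphism is constant on the fibers of $\phi_R$ and factors through $B_R$. So $\mathcal O_B(2mL_0)=\phi_R^*\mathcal M$ for a line bundle $\mathcal M$, and
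$$\mathcal M|_U=\mathcal O_U(-2mK_B).$$
Let $P\to B_R$ be the $\mathbb P^1$-bundle obtained by adding a section at infinity to the total space of $\mathcal M$. The Weierstrass coordinate $x$ takes values in $\mathcal O(-2K_B)$ and has degree two on every cubic. Hence $x^m$ is a finite surjective morphism $W_U\to P_U$, which sends the section to infinity. Define
$$\bar X=\text{the normalization of }P\text{ in the field }\mathbb C(W)=\mathbb C(X).$$

*The fibration.* The variety $\bar X$ is finite over $P$. It is therefore projective, and its fibers over $B_R$ are curves. Since $W_U$ is normal and finite over $P_U$, we have $\bar X_U=W_U$. The closure of the section of $W_U$ maps finitely and birationally onto the section at infinity, which is a copy of the normal variety $B_R$. So this closure is a section of $\bar\pi$. Moreover,
$$\dim(\bar X\setminus W_U)\le\dim Z+1\le2.\tag{$**$}$$
The induced birational map $\rho$ sends the generic point of $D$ into this set. This proves (5.1.1).

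*The singularities.* Let $\omega$ be a nowhere vanishing 4-form on $X$, regarded as a rational form on every birational model. Its divisor on $W$ is zero. By $(**)$, its divisor on $\bar X$ is zero as well. So $K_{\bar X}$ is Cartier and trivial.

Let $Y$ be a common resolution of $X$ and $\bar X$. Both relative canonical divisors equal the divisor of $\omega$:
$$K_{Y/\bar X}=\operatorname{div}_Y(\omega)=K_{Y/X}.$$
This says that $\rho$ is crepant. The right side is effective because $X$ is smooth, so $\bar X$ is canonical.

Finally, the strict transform of $D$ is exceptional over $\bar X$ and has coefficient zero in this divisor. An exceptional divisor whose center meets the smooth locus has positive coefficient. This proves (5.1.3). ∎

**Example 5.2.** Let $B$ be the blow-up of $\mathbb P^3$ at a point $p$, as in [W], and let $C$ be the exceptional plane. Then $L_0=-K_B+2C$ is the pullback of $\mathcal O(4)$, and $B_R=\mathbb P^3$. The coefficients $a_4,a_6$ are forms of degrees $16,24$ that vanish at $p$ to orders at least $8,12$. The variety $\bar X$ is given by the same Weierstrass equation, read over $\mathbb P^3$. ♢

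**Remark 5.3.** When $X=W$, the proof in [G] passes through a model $X_R\to\bar X$ that is isomorphic to $X$ in codimension one. We did not need such a model, but it can be recovered.

Let $T\subset X$ be the section, and take $m$ so that $-2mK_B$ is also very ample. Let $V$ be the projective cone over $B$ in this embedding, with vertex $v$. Then $x^m$ defines a morphism $\psi:X\to V$ with $\psi^{-1}(v)=T$, finite over $V\setminus\{v\}$. Let $X_R$ be the normalization of the closure of the image of $(\rho,\psi)$ in $\bar X\times V$.

If $s$ is the equation of $C$, then $x^ms^{2mt_0}$ is a morphism $X\setminus T\to P$, and it lifts to $\bar X$. So $(\rho,\psi)$ is a quasi-finite morphism on $X\setminus(D\cap T)$. By Zariski's main theorem, it identifies this set with an open subset of $X_R$. Since $X\setminus D$ is proper over $U$ and $X\setminus T$ is proper over $V\setminus\{v\}$, the complement lies over $\bar\pi^{-1}(Z)\times\{v\}$. It has dimension at most two by $(**)$.
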